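\documentclass[preprint,aps,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{\large \bf Spacetime Foam and the Logarithmic Limit\\
on Distance Measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}

The cube-root law of spacetime foam, $\delta R \gtrsim (R l_P^2)^{1/3}$,
has been disputed on the ground that a clock and a mirror can be fastened
to a support.  We solve this problem for all linear elastic supports with
sound speed at most $\beta c<c$, in all quantum states.  Up to factors that
depend only on $\beta$, the least variance of the radar distance is
$l_P^2\,[R/\Delta+\phi^{-1}\ln^2(R/a)]$.  Here $a$ is the radius of the
instruments, $\Delta$ is the length by which the gravity of the apparatus
may distort the distance, and $\phi c^2$ is the allowed depth of its
Newtonian potential.  The first term extends the cube-root law to every
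support.  The second survives when the distortion is calibrated away.  It
gives $\delta R\ge l_P(\pi\beta\phi)^{-1/2}[\ln(R/a)-O(1)]$, with a
coefficient that cannot be improved.  This exceeds both the Planck-length
limit previously found for supported instruments and the vacuum noise of
gravitons, by factors that grow without bound with $R/a$.

\end{abstract}

\maketitle

\newpage

Light can measure a distance only as well as a clock and a mirror can be
held still.  Heavy instruments stay still longer, but they also gravitate.
For a freely floating clock, the balance between these effects gives
$\delta R\gtrsim(Rl_P^2)^{1/3}$, where $l_P=(\hbar G/c^3)^{1/2}$
\cite{ng,ngvan}, and this law remains the basis of current searches for
holographic foam \cite{steinbring}.  In this essay we let the instruments be
mounted on an arbitrary elastic body.  We prove that the cube-root law
persists if the distortion caused by the apparatus is counted as error.
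If it is not counted, a logarithmic law takes over.  We then construct
supports which show that both laws are optimal.

\bigskip

\begin{center}
{\bf From free clocks to elastic supports}\\
\end{center}

Wigner's argument \cite{wigner} gives $\delta R^2\gtrsim\hbar R/mc$ for a
free clock of mass $m$, and the cube-root law follows if
$Gm/c^2\lesssim\delta R$.  Adler {\it et al.} \cite{adler} objected that the
clock need not be free.  Baez and Olson \cite{baez} attached it to a rod,
estimated the contributions of the center of mass and of one vibrational
mode, and found only $\delta R\gtrsim l_P$; Requardt \cite{requardt} argued
in the same direction with a crystal.  Ng and van Dam \cite{reply} replied
that the rod would need a gravitational radius at least as large as $R$.
Calmet, Graesser and Hsu \cite{calmet} observed that only the mass within
causal reach can steady an instrument, and obtained the limit $l_P$ for a
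general device.  We shall use their observation at all scales between the
size of the mirror and $R$, and add up the results.

Let the clock be at $A$ and the mirror at $B=A+R\,{\bf e}$, where ${\bf e}$
is a unit vector.  As in Refs.~\cite{ng,baez,calmet}, the mechanics is that
of flat space, and gravity serves to limit the mass.  We make three
assumptions.

(i) The instruments, with everything that holds them, form a linear elastic
body of one or more pieces.  It has density $\rho({\bf y})$, displacement
field $u({\bf y},t)$ and free surfaces.  Its energy is
$\frac12(\dot u,\dot u)+\frac12V[u]$, where
\begin{equation}
(u,w)=\int\rho\,u\cdot w\,d^3y,\qquad
V[u]=\int C_{ijkl}\,\partial_iu_j\,\partial_ku_l\,d^3y=(u,\Omega^2u).
\label{body}
\end{equation}
The moduli $C_{ijkl}=C_{klij}$ make the integrand of $V$ non-negative, and
$\Omega\ge0$ is the self-adjoint operator of normal frequencies.  The body
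may have any shape, and may be inhomogeneous and anisotropic.  It is
quantized canonically, $[(g,u),(w,\dot u)]=i\hbar(g,w)$.

(ii) Sound is no faster than $v=\beta c$, with $0<\beta<1$.  That is,
\begin{equation}
C_{ijkl}\,n_i\xi_jn_k\xi_l\le\rho v^2
\label{sound}
\end{equation}
for all unit vectors $n$ and $\xi$.  By the Schwarz inequality the energy
flux $|C_{ijkl}n_i\dot u_j\partial_ku_l|$ is then at most $v$ times the
energy density, so no disturbance spreads faster than $v$.

(iii) The mirror's displacement along ${\bf e}$ is an average
$x_B=(g_B,u)$, where the square-integrable weight $g_B$ vanishes beyond a
distance $a$ from $B$, and $(g_B,{\bf e})=1$.  The same holds for the clock,
$x_A=(g_A,u)$.  We take $a\le\gamma R/4$, where
$\gamma\equiv\min(\beta,1-\beta)$.

Consider a light pulse that reaches the mirror at time $t$.  To first order
in the displacements, its round-trip time is $2[R+L(t)]/c$, with
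\begin{equation}
L(t)=x_B(t)-\tfrac12\left[x_A(t-R/c)+x_A(t+R/c)\right].
\label{radar}
\end{equation}
The equation of motion $\ddot u=-\Omega^2u$ implies
$u(t-\tau)+u(t+\tau)=2\cos(\Omega\tau)u(t)$.  The radar distance is
therefore an observable of the body at a single time:
\begin{equation}
L(t)=(g,u(t)),\qquad g=g_B-\cos(\Omega R/c)\,g_A .
\label{g}
\end{equation}
A squeezed state can make $L$ arbitrarily sharp at one prearranged instant
\cite{yuen,baez}.  We therefore average over one round-trip time, and define
\begin{equation}
\delta R^2=\frac1T\int_0^T{\rm Var}\,L(t)\,dt,\qquad T=\frac{2R}{c}.
\label{def}
\end{equation}
A lower bound on $\delta R$ also bounds the largest spread during this
interval.

\smallskip

\begin{center}
{\bf From the uncertainty principle to the response of the support}\\
\end{center}

Let $d\nu(\omega)$ be the spectral measure of $\Omega$ in the vector $g$.
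For discrete normalized modes $\varphi_n$, it puts the weight
$(g,\varphi_n)^2$ at $\omega_n$.  Modes of zero frequency, such as the
center of mass, are included by continuity in all that follows.  Solving the
equation of motion gives the c-number commutator
\begin{equation}
[L(t),L(t')]=-i\hbar\int\frac{\sin\omega(t-t')}{\omega}\,d\nu(\omega).
\label{comm}
\end{equation}
The response of the apparatus at imaginary frequency $is$ is
\begin{equation}
\chi(s)=\int\frac{d\nu(\omega)}{s^2+\omega^2}
=\sup_f\frac{(g,f)^2}{s^2(f,f)+V[f]},
\label{chi}
\end{equation}
where the second form follows from the Schwarz inequality.  In a ground
state, the fluctuation-dissipation theorem \cite{callen} gives the variance
as $(\hbar/\pi)\int_0^\infty\chi\,ds$.  We need a counterpart that holds in
every state.

Take any state with finite $\delta R$, and put
$b_q=\int_0^Te^{iqt}[L(t)-\langle L(t)\rangle]\,dt$.  Since
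$b_{-q}=b_q^\dagger$, Parseval's identity and
$\langle b_q^\dagger b_q\rangle\ge0$ give
\begin{equation}
2\pi T\,\delta R^2=\int_0^\infty
\langle b_q^\dagger b_q+b_qb_q^\dagger\rangle\,dq
\ \ge\ \int_0^\infty[b_q,b_q^\dagger]\,dq .
\end{equation}
By Eq.~(\ref{comm}),
\begin{equation}
[b_q,b_q^\dagger]=\hbar\int\frac{F(q-\omega)-F(q+\omega)}{2\omega}\,
d\nu(\omega),\qquad F(q)=\frac{4\sin^2(qT/2)}{q^2}.
\end{equation}
We may integrate over $q$ first, because $F'$ is integrable and $\nu$ is
finite.  The numerator becomes $2\int_0^\omega F\,dq$.  With
$\kappa\equiv2/T=c/R$, the result is
\begin{equation}
\delta R^2\ge\frac{\hbar}{\pi}\int\frac{S(\omega/\kappa)}{\omega}\,
d\nu(\omega),\qquad S(y)=\int_0^y\frac{\sin^2z}{z^2}\,dz .
\end{equation}
Now $S(y)\ge\arctan y$ for all $y\ge0$,\footnote{For $z\le\pi/2$, the
inequality $\tan z\ge z$ gives $\sin^2z/z^2\ge1/(1+z^2)$, which settles the
case $y\le\pi/2$.  For $y\ge\pi/2$, integration by parts gives
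$|\int_y^\infty z^{-2}\cos2z\,dz|\le y^{-2}$.  Hence
$\frac\pi2-S(y)\le\frac1{2y}+\frac1{2y^2}\le\frac1y-\frac1{3y^3}
\le\arctan\frac1y$.}
and $\omega^{-1}\arctan(\omega/\kappa)=\int_\kappa^\infty ds/(s^2+\omega^2)$.
Thus every state, however squeezed or entangled, obeys
\begin{equation}
\delta R^2\ge\frac{\hbar}{\pi}\int_\kappa^\infty\chi(s)\,ds .
\label{lower}
\end{equation}

Little has been lost in this estimate.  At $t=T/2$, let each mode that
contributes to $L$ have the ground-state wave function of an oscillator of
frequency $\varpi=(\omega^2+\kappa^2)^{1/2}$.  At $t=T/2+\tau$ its variance
is
\begin{equation}
\frac{\hbar}{2\varpi}+\frac{\hbar\kappa^2}{2\varpi}\,
\frac{\sin^2\omega\tau}{\omega^2}.
\end{equation}
To bound the first term, let $\alpha=\arctan(\omega/\kappa)$.  Then
$\frac\pi2-\alpha\le\frac\pi2\cos\alpha=\pi\kappa/2\varpi$, so that
$1/2\varpi\le\alpha/\pi\omega+\kappa/2\varpi^2$.  To bound the second, note
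that $(\varpi/\omega)^2\sin^2\omega\tau\le1+\kappa^2\tau^2$, whose time
average is $4/3$.  Since $\kappa\le\varpi$, the second term averages to at
most $2\hbar\kappa/3\varpi^2$.  Summing over modes, we find that in this
state
\begin{equation}
\delta R^2\le\frac{\hbar}{\pi}\int_\kappa^\infty\chi(s)\,ds
+\frac76\,\hbar\kappa\,\chi(\kappa).
\label{upper}
\end{equation}
It remains to find out how small the classical response $\chi$ can be made.

\smallskip

\begin{center}
{\bf From causality to distance fluctuations}\\
\end{center}

The field $\cos(\Omega R/c)g_A$ is the displacement at time $R/c$ of a body
released from rest in the shape $g_A$.  By (ii), it vanishes beyond a
distance $a+\beta R$ from the clock.  Let $r$ denote the distance from $B$,
and choose any $b$ with
\begin{equation}
a<b\le(1-\beta)R-a .
\label{b}
\end{equation}
Then $g=g_B$ in the ball $r<b$, even if the two instruments share one
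support.\footnote{This step needs $\beta<1$.  On a uniform rod with $v=c$
and a free end at the clock, $u=w(t-z/c)+w(t+z/c)$.  For pointlike
instruments Eq.~(\ref{radar}) then vanishes identically.}

In Eq.~(\ref{chi}) we now try a translation of the mirror that dies away
exponentially in its surroundings.\footnote{Slowly varying translations or
rotations are the standard probe in proofs that low-dimensional systems lack
long-range order \cite{mermin}, and we borrow the idea from there.}
With $k=s/v$, take
\begin{equation}
f={\bf e}\,\psi,\qquad \psi=\max\{H-e^{-kb},\,0\},\qquad
H=e^{-k\max(r,a)}.
\end{equation}
The function $\psi$ is constant on the mirror and vanishes for $r\ge b$, so
$(g,f)=e^{-ka}-e^{-kb}$.  Moreover $\psi\le H$ and $|\nabla\psi|\le kH$.  By
Eq.~(\ref{sound}), each of the two terms in the denominator of
Eq.~(\ref{chi}) is at most $v^2k^2W(k)$, where
\begin{equation}
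W(k)=\int_{r<b}\rho\;e^{-2k\max(r,a)}\,d^3y .
\label{W}
\end{equation}
Inserting this into Eq.~(\ref{lower}), we obtain
\begin{equation}
\delta R^2\ \ge\ \frac{\hbar}{2\pi v}\int_{1/\beta R}^\infty
\frac{(e^{-ka}-e^{-kb})^2}{k^2\,W(k)}\,dk .
\label{master}
\end{equation}
Roughly, $W(k)$ is the mass within a distance $1/k$ of the mirror.  Each
scale contributes to the variance in inverse proportion to the mass that it
contains.  Apart from the sound speed, all details of the stiffness have
dropped out.

\smallskip

\begin{center}
{\bf Interplay between distance fluctuations and gravity}\\
\end{center}

Let $\Phi$ be the Newtonian potential of the apparatus.  Two numbers
describe how much it disturbs the geometry:
\begin{equation}
\phi=\frac{|\Phi(B)|}{c^2},\qquad
\Delta=\frac{1}{c^2}\int_A^B|\Phi|\,dl .
\end{equation}
The first is the gravitational redshift of the mirror.  The second is the
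excess proper length of the segment $AB$ in the weak-field metric, or
equivalently $c/2$ times its one-way Shapiro delay.

We begin with $\Delta$.  Take $b=(1-\beta)R-a$, let $M_b$ be the mass inside
$r<b$, and put $d=b-a$, so that $d\ge(1-\beta)R/2$.  Since
$W\le M_be^{-2ka}$ and $1-e^{-kd}\ge kd/(1+kd)$, Eq.~(\ref{master}) gives
\begin{equation}
\delta R^2\ge\frac{\hbar}{2\pi vM_b}
\left(\frac1{\beta R}+\frac1d\right)^{-1}
\ge\frac{1-\beta}{1+\beta}\;\frac{\hbar R}{2\pi M_bc}.
\label{wig}
\end{equation}
This is Wigner's inequality, now valid for a supported instrument.  A mass
element $dM$ at radius $r$ lies within $r+l$ of the point of $AB$ at
distance $l$ from $B$.  It therefore adds at least $(G\,dM/c^2)\ln(1+R/r)$
to $\Delta$.  Hence $\Delta\ge(GM_b/c^2)\ln2$, and the mass can be
eliminated:
\begin{equation}
\delta R^2\,\Delta\ \ge\ \frac{\ln2}{2\pi}\,\frac{1-\beta}{1+\beta}\;
R\,l_P^2 .
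\label{cube}
\end{equation}
If the distortion is counted as part of the error, the inequality of the
arithmetic and geometric means yields
\begin{equation}
\delta R+\Delta\ \ge\ 0.9\left(\frac{1-\beta}{1+\beta}\right)^{1/3}
(R\,l_P^2)^{1/3}.
\label{total}
\end{equation}
So the cube-root law holds for every elastic support and every state.  It
does not require the clock to be free, or its size to be smaller than
$\delta R$.

But $\Delta$ is a static shift, and an experimenter may calibrate it away
\cite{adler}.  What limit is left?  Integrating Eq.~(\ref{W}) over $k$
produces the Newtonian potential itself:
\begin{equation}
\int_0^\infty W(k)\,dk\ \le\ \int\frac{\rho}{2r}\,d^3y
=\frac{c^2\phi}{2G}.
\label{sumrule}
\end{equation}
The different scales must thus share a fixed total.  Multiply
Eq.~(\ref{master}) by Eq.~(\ref{sumrule}) and apply the Schwarz inequality.
The function $W$ cancels, leaving
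\begin{equation}
\delta R^2\,\frac{c^2\phi}{2G}\ge\frac{\hbar\Lambda^2}{2\pi v},\qquad
\Lambda=\int_{1/\beta R}^\infty\frac{e^{-ka}-e^{-kb}}{k}\,dk
=\int_a^b e^{-r/\beta R}\,\frac{dr}{r}.
\end{equation}
This time we choose $b=\gamma R-a$, which satisfies Eq.~(\ref{b}) and
$3\gamma R/4\le b\le\beta R$.  From $e^{-x}\ge1-x$ we get
$\Lambda\ge\ln(b/a)-1\ge\ln(\gamma R/4a)$.  Therefore, for every apparatus
obeying (i)--(iii) and for every state,
\begin{equation}
\delta R\ \ge\ \frac{l_P}{\sqrt{\pi\beta\phi}}\;\ln\frac{\gamma R}{4a}.
\label{log}
\end{equation}
This is our main result.  It uses neither the holographic principle nor a
criterion for gravitational collapse, and it is strongest in weak fields,
where the model is most reliable.\footnote{One can check that the Newtonian
forces within the body, omitted from Eq.~(\ref{body}), matter little for our
trial field.  They would add to $V[f]$ at most
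$\frac G2\iint\rho\rho'(\psi-\psi')^2|{\bf y}-{\bf y}'|^{-3}$, where primes
denote values at ${\bf y}'$.  Since
$|\psi-\psi'|\le\frac k2|{\bf y}-{\bf y}'|(H+H')$, this is at most
$\frac12k^2\int\rho|\Phi|H^2$.  The effect is like that of replacing $v^2$
by $v^2+\frac12\max|\Phi|$.}
If $a$ is a fixed multiple of $\delta R$, as in the original gedanken
experiment, it says that $\delta R$ grows at least as fast as
$l_P\ln(R/l_P)$.  Even a mirror as wide as $(R\,l_P)^{1/2}$ would only halve
the logarithm.

Let us compare Eq.~(\ref{log}) with the earlier limits.  It exceeds the
bound $l_P$ of Refs.~\cite{baez,calmet} by a full logarithm, as well as by
the factor $(\beta\phi)^{-1/2}$.  The vacuum fluctuations of gravitons,
computed by Jaekel and Reynaud and by Carney, Karydas and Sivaramakrishnan
\cite{graviton}, give a length noise spectrum of order $l_P^2/\omega$ for
$\omega\gg c/R$.  Integrated up to $\omega\sim c/a$, this gives a variance of
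order $l_P^2\ln(R/a)$.  The variance required by Eq.~(\ref{log}) is larger
by a factor of order $\ln(R/a)/\beta\phi$.

The earlier limit is also improved on its own terms.  Suppose, with
Refs.~\cite{baez,calmet}, that we trust flat-space mechanics right up to
black hole formation, and demand only that the mass within each radius $r$
be at most $c^2r/2G$.  Then $W(k)\le c^2/4Gk$.  The integral
$\int_0^\infty(e^{-ka}-e^{-kb})^2dk/k$ equals $\ln[(a+b)^2/4ab]$.  For
$b=\gamma R-a$, the range $k<1/\beta R$ contributes at most $1/2$ to it.
Equation~(\ref{master}) now gives
\begin{equation}
\delta R^2\ge\frac{2\,l_P^2}{\pi\beta}
\left(\ln\frac{\gamma R}{4a}-\frac12\right).
\end{equation}
Even at the threshold of collapse, the limit grows with distance.

\smallskip

\begin{center}
{\bf Cones as optimal supports}\\
\end{center}

To show that Eqs.~(\ref{cube}) and (\ref{log}) cannot be improved, we mount
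each instrument on a solid cone of its own.  The two cones have their apexes
at $A$ and $B$, and open away from each other along the line $AB$, with
half-angle $\theta\le\pi/2$.  Let $r$ now be the distance from the apex of
either cone, and set
\begin{equation}
h=a/2,\qquad \ell=\beta R=v/\kappa,\qquad N=\ell/h,\qquad z=r-h .
\end{equation}
Matter fills the range $0\le z\le\ell$, with a density that depends only on
$z$.  Let $M(z)$ be the mass up to $z$, and let $\lambda=dM/dz$ be positive
and non-increasing.  The material is isotropic with zero Poisson ratio, so
that $V=\int\rho v^2\varepsilon_{ij}\varepsilon_{ij}$, where $\varepsilon$
is the strain.  This satisfies Eq.~(\ref{sound}).

Let $U(z)$ be the angular average of the radial displacement $u_r$, and let
$\langle\cdot\rangle_w$ denote the mass-weighted mean over $0\le z\le w$.
The instrument is the tip $z\le h$.  Its displacement along the axis is
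defined as $\langle U\rangle_h/\cos^2(\theta/2)$, which has the
normalization required by (iii).  Because $\varepsilon_{rr}=\partial_ru_r$,
we have
\begin{equation}
s^2(u,u)+V[u]\ \ge\ E[U]\equiv\int_0^\ell\lambda\,(s^2U^2+v^2U'^2)\,dz .
\end{equation}
By Eq.~(\ref{chi}), the response of one tip is at most
$\chi_1/\cos^4(\theta/2)$, where $\chi_1(s)=\sup_U\langle U\rangle_h^2/E[U]$.
The cones do not touch, and $\cos^2(\omega R/c)\le1$, so the full response
is at most the sum of the responses of the two tips.  Equation~(\ref{upper})
then provides a state with
\begin{equation}
\delta R^2\le\frac{J_A+J_B}{\cos^4(\theta/2)},\qquad
J\equiv\frac\hbar\pi\int_\kappa^\infty\chi_1\,ds
+\frac76\,\hbar\kappa\chi_1(\kappa).
\label{J}
\end{equation}

To bound $\chi_1$, fix $w$ with $h\le w\le\ell$, and define
$\sigma(z)=M(\min(z,h))/M(h)-M(z)/M(w)$.  This function vanishes at $z=0$
and at $z=w$.  Since $\lambda$ does not increase,
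$0\le\sigma\le1-M(z)/M(w)\le w\lambda(z)/M(w)$ in between.  Integration by
parts gives
\begin{equation}
\langle U\rangle_h^2\le\langle U^2\rangle_h
=\langle U^2\rangle_w-2\int_0^w\sigma\,UU'\,dz .
\end{equation}
With $2|UU'|\le(s^2U^2+v^2U'^2)/sv$, it follows that
\begin{equation}
\chi_1(s)\le\frac{1}{M(w)}\left(\frac1{s^2}+\frac{w}{vs}\right).
\label{chi1}
\end{equation}
For $s>v/h$ we use instead $\chi_1\le1/[s^2M(h)]$, which is immediate from
$\langle U\rangle_h^2\le\langle U^2\rangle_h$.

Consider first $M=\mu z$, so that the density falls as $1/r^2$.  Taking
$w=\ell$ in Eq.~(\ref{chi1}), we find
$\int_\kappa^\infty\chi_1\,ds\le(\ln N+2)/\mu v$ and
$\kappa\chi_1(\kappa)\le2/\mu v$.  Hence $J\le\hbar(\ln N+10)/\pi\mu v$.
Give the mirror's cone the linear density $\mu$, and the clock's cone
$K\mu$.  The first contributes $G\mu\ln(1+N)$ to $|\Phi(B)|$, and the second
at most $GK\mu$.  Therefore
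\begin{equation}
\frac{\pi\beta\phi\;\delta R^2}{l_P^2}\le
\frac{1+1/K}{\cos^4(\theta/2)}\,(\ln N+10)(\ln N+1+K).
\label{sharp}
\end{equation}
Let $R/a\to\infty$, and afterwards $K\to\infty$ and $\theta\to0$.  The ratio
of the right-hand side to $\ln^2(\gamma R/4a)$ tends to one.  Thus
Eq.~(\ref{log}) is sharp, including its coefficient.  The overall scale
$\mu$ has cancelled, so this can be arranged with a field that is weak
everywhere.

Next we limit both the potential and the distortion.  Take two identical
hemispheres ($\theta=\pi/2$) with
\begin{equation}
M(z)=\min\{\mu z,\ m\sqrt{z/\ell}\,\}.
\end{equation}
For $\kappa\le s\le v/h$, the choice $w=v/s$ in Eq.~(\ref{chi1}) gives
$\chi_1\le2/[s^2M(v/s)]$.  Using $1/M\le1/\mu z+\sqrt{\ell/z}/m$, we get
\begin{equation}
J\le\frac{\hbar}{\pi v}\left[2\int_h^\ell\frac{dz}{M}+\frac{h}{M(h)}\right]
+\frac{7\hbar\ell}{3vM(\ell)}
\le\frac\hbar v\left[\frac{\ln N+3}{\mu}+\frac{4\ell}{m}\right].
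\end{equation}
The potential of a hemisphere is nowhere deeper than that of the completed
sphere at its center.  Since $\lambda\le\mu$, the two hemispheres together
have $|\Phi|\le4G\mu\ln(1+N)$ everywhere.  A mass element $dM$ at $z$ is at
least $(z^2+l^2)^{1/2}$ away from the point of $AB$ at distance $l$ from its
apex.  It therefore adds at most $(G\,dM/c^2)\ln(3R/z)$ to $\Delta$.
Integrating by parts with $M\le m\sqrt{z/\ell}$, we obtain
$\Delta\le(2Gm/c^2)[2+\ln(3/\beta)]$.  Choose $\mu$ and $m$ to make these
two bounds equal to prescribed values $c^2\phi_0$ and $\Delta_0$.  Then
Eq.~(\ref{J}) becomes
\begin{equation}
\delta R^2\le32\,l_P^2\left[
2\left(2+\ln\frac3\beta\right)\frac{R}{\Delta_0}
+\frac{(\ln N+3)^2}{\beta\phi_0}\right].
\label{attain}
\end{equation}

Equations~(\ref{cube}), (\ref{log}) and (\ref{attain}) together solve the
problem.  Let $a\le\gamma R/8$.  Among all elastic apparatus with
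$\phi\le\phi_0$ and $\Delta\le\Delta_0$, and all their states,
\begin{equation}
\inf\,\delta R^2\ \asymp\
l_P^2\left[\frac{R}{\Delta_0}+\frac{\ln^2(R/a)}{\phi_0}\right],
\label{law}
\end{equation}
where $\asymp$ means that the ratio of the two sides lies between positive
constants depending only on $\beta$.  The same is true if $\phi_0$ limits
the potential everywhere.  Setting $\Delta_0\sim\delta R$ returns the
cube-root law.  Letting $\Delta_0$ be large leaves the logarithm.

\smallskip

\begin{center}
{\bf Consequences for the detection of spacetime foam}\\
\end{center}

As an example, take $R=1$ km, $a=10^6\,l_P$, $\beta=1/2$ and
$\phi\le10^{-3}$.  By Eq.~(\ref{log}), no apparatus does better than
$\delta R=1700\,l_P$.  By Eq.~(\ref{sharp}), two equal cones with
$\theta=\pi/3$ achieve $\delta R<3800\,l_P$.  The cube-root value is
$4\times10^{12}\,l_P$.  The material of the cones is of course hypothetical,
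but their total mass corresponds to $GM/c^2\approx1.3$ cm, far below $R$.
The objection of Ref.~\cite{reply} to the rod of Baez and Olson therefore
does not apply to them.

An interferometer registers changes of length, and a constant $\Delta$
produces no noise in it.  The spreading of the instruments' wave packets
thus gives no reason to expect a universal noise at the cube-root level.
That term in Eq.~(\ref{law}) is set by the apparatus, and a suitable support
makes it negligible.  A search that finds no such noise would be consistent
with this part of the gedanken experiment.

The scope of these statements should be kept in mind.  They are proved for
the model (i)--(iii), which excludes active feedback, anharmonic forces and
strong gravity.  They concern the quantum spread of the radar distance, as
does Wigner's argument, and not the error of an estimate built from many
echoes or from an entangled record.  We have also treated the light pulse
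and the timekeeping as ideal.  Diffraction, recoil and the gravitational
self-interaction of the clockwork \cite{clockwork} are separate sources of
error.  The cones therefore show that the limit on the mechanical spread
cannot be raised; we do not claim that a complete experiment attains it.
Nor have we tested the argument for foam that counts holographic degrees of
freedom \cite{ng}.

\vspace{1.1cm}

To sum up, we have determined how still an elastic body of limited gravity
can hold a clock and a mirror.  The cube-root law holds for all such bodies,
as a trade-off between quantum spread and gravitational distortion.  When
the distortion is calibrated away, the limit is
$l_P\ln(R/a)/\sqrt{\pi\beta\phi}$ to leading order.  It keeps growing with
distance because the mirror needs inertia at every scale from $a$ to $R$,
while the mass at every one of these scales adds to the same Newtonian
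potential.

\end{document}
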